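\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\al}{a_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Uniformly convergent synthetic acceleration for heterogeneous
transport in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffusion synthetic acceleration (DSA) converges uniformly in slab geometry, but in several
dimensions it loses its effectiveness in strongly heterogeneous media. We construct a
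synthetic acceleration that does not. Let the total cross section be constant on each of the
$n$ cells of a uniform Cartesian grid in dimension $d=2$ or $3$, and otherwise arbitrary.
Voids, arbitrarily thick cells and pure scatterers are allowed. We prove that the spectral
radius of the iteration is bounded by a constant less than one that depends only on $d$.
The correction step is a scalar diffusion problem on the optically thick cells, coupled to a
graph Laplacian with $O(n\log^{d-1}n)$ edges. The graph can be generated from independent
particle flights. If no cell is optically thick, then $O(\log n)$ flights per cell suffice in
three dimensions. The proofs rest on a visibility estimate and an isoperimetric inequality,
both valid in every such medium. We also show that nonlocal coupling is needed: for a layered
planar medium, no diffusion tensor with a fixed positive lower bound gives a uniformly bounded
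condition number.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the steady one-speed transport problem with isotropic scattering,
\begin{align}
s\cdot\nabla\psi(x,s)+\sigma(x)\psi(x,s)&=\sigma_s(x)\phi(x)+q(x,s)
&&\text{in }\Omega\times\mathbb S,\label{eq:rte}\\
\psi&=g&&\text{on the inflow boundary},\label{eq:bc}
\end{align}
in a cube $\Omega\subset\R^d$, $d\in\{2,3\}$. Here $\mathbb S$ is the unit sphere with
normalized measure $\mathrm ds$, $\phi=\int\psi\dd s$ is the scalar flux, $\sigma$ is the total
cross section, and $\sigma_a=\sigma-\sigma_s\ge0$.

Source iteration inserts an approximation $\phi^{(l)}$ on the right of \eqref{eq:rte} and
solves along characteristics. This sweep produces a new scalar flux $\phi^{(l+1/2)}$, and it
makes little progress when particles scatter many times. A synthetic acceleration therefore
sets $\phi^{(l+1)}=\phi^{(l+1/2)}+F$, where $F$ solves a scalar low-order problem with source
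$\sigma_s(\phi^{(l+1/2)}-\phi^{(l)})$. In DSA the low-order problem is a diffusion equation
\cite{AL}.

\paragraph{Convergence theory}
In an infinite homogeneous medium with directions in $\R^3$, Fourier analysis bounds the
spectral radius of DSA by $0.2247\,\sigma_s/\sigma$ \cite{AL}. Schlottbom \cite{Sch} recently
proved that the Fourier rate is also an upper bound in every heterogeneous slab, for the
continuous iteration and for its Galerkin discretizations. He points out that his interpolant
does not carry over to several dimensions. There, convergence has been proved for
discontinuous Galerkin schemes with optically thick cells \cite{CEMP,HSMT}.

\paragraph{Heterogeneous media and voids}
The slab result has no direct analogue when thin and thick materials meet in several
dimensions. For weighted-difference schemes on a periodic stack of layers, Azmy \cite{Az}
showed that adjacent-cell preconditioners cannot be unconditionally stable and robust, see
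also \cite{RAM}. Warsa, Wareing and Morel \cite{WWM} gave evidence that DSA degrades at
material discontinuities whatever the discretization. Proposed remedies include Krylov
acceleration \cite{WWM}, diffusion tensors computed from an auxiliary transport problem
\cite{HMW,LM}, and restriction of the correction to the thick region \cite{SHH}. To our
knowledge, no scalar correction of nearly linear size has been shown to give a rate that is
independent of both the values of the cross sections and the arrangement of the materials.

\paragraph{Approach and main results}
We give such a correction for media that are described on a uniform Cartesian grid with $n$
cells. It consists of an interior penalty diffusion form on the optically thick cells and of
\emph{links}, which are terms $w_{ij}(\chi_i-\chi_j)^2$ that connect thin cells and patches
on the surface of the thick region. With $G$ the error propagation operator, we prove the
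following.
\begin{enumerate}
\item \emph{Uniform convergence} (Theorem~\ref{thm:main}). We have
$\rho(G)\le\rho_0<1$, where $\rho_0$ depends only on $d$. It does not depend on $n$, the
geometry, the contrast, the optical thickness of the cells or the scattering ratio. The same
holds for Galerkin discretizations of the scalar flux by piecewise polynomials of fixed degree.
\item \emph{Sparsity} (Theorem~\ref{thm:links}). In every such medium $O(n\log^{d-1}n)$ links
suffice. Suitable links are obtained with high probability from $\Theta\,\mathrm{polylog}(n)$
independent particle flights per cell, where $\Theta$ is the larger of one and the largest
optical thickness of a cell. No search for channels or bottlenecks is needed.
\item \emph{Necessity} (Theorem~\ref{thm:nogo}). For a planar stack of $N$ alternating
scattering and void layers, every diffusion tensor with a fixed positive lower bound gives a
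condition number of at least a constant times $(\log N/\log\log N)^{1/2}$. This concerns the
continuous iteration, so no choice of discretization is responsible for it.
\end{enumerate}

As in \cite{Sch}, the spectrum is described by a quotient of two energies, and the task is to
construct a stable interpolant into the correction space. Two geometric facts are new. First,
the distribution of the first collision of particles leaving a surface is Lipschitz in the
starting point, up to a factor $\log n$, whatever obstacles lie ahead (Lemma~\ref{lem:vis}).
Second, the collision process satisfies a $d$-dimensional isoperimetric inequality in every
medium (Lemma~\ref{lem:iso}). Hence no flight carries much more weight in the energy than
any other, which is why plain sampling works.

Several ingredients are borrowed. Coupling diffusion to view factors across voids is the
radiosity--diffusion model of optical tomography \cite{ADSO}, and thickness-independent jump
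penalties appear in \cite{WR}. Sampling by effective resistance is due to Spielman and
Srivastava \cite{SS}, and resistance bounds from isoperimetry can be found in \cite{LMS}. The
logarithm in Theorem~\ref{thm:nogo} is the known anomaly of free flight in a plane channel
\cite{BGT}. The localization used in its proof follows an idea from planar homogenization
\cite{BC}.

Section~\ref{sec:set} defines the scheme and Section~\ref{sec:it} reduces its convergence to
two inequalities. These are proved in Section~\ref{sec:main}. The links are constructed in
Section~\ref{sec:links}, and the lower bound for diffusion is the subject of
Section~\ref{sec:nogo}.

\section{Variational setting}\label{sec:set}

We take the mesh width as the unit of length, so that $\Omega=(0,N)^d$ and $n=N^d$. A
\emph{cell} is an open unit cube of the lattice $\Z^d$. Our only assumption is:

\medskip\noindent
\textbf{(A1)} On each cell $K\subset\Omega$, $\sigma$ equals a constant $\sigma_K\in[0,\infty)$.
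The function $\sigma_s$ is measurable and $0\le\sigma_s\le\sigma$.
\medskip

We put $L_N=1+\log N$ and $\Theta=\max\{1,\max_K\sigma_K\}$. We write $(\cdot,\cdot)$ for the
product of $L^2(\Omega)$, $\|\cdot\|_U$ for the norm of $L^2(U)$,
$\|\phi\|_\sigma^2=(\sigma\phi,\phi)$, and $\phi_U$ for the mean of $\phi$ over $U$. Constants
implied by $\lesssim$ and $\gtrsim$ depend only on $d$. A quadratic form and its bilinear form
carry the same letter.

\paragraph{The transport energy}
Let $\tau(x,y)$ be the integral of $\sigma$ over the segment $[x,y]$. The sweep is
$\phi^{(l+1/2)}=S\phi^{(l)}+f$, where $f$ is the uncollided flux and
\[
S\phi(x)=\int_\Omega k(x,y)\sigma_s(y)\phi(y)\dd y,\qquad
k(x,y)=\frac{e^{-\tau(x,y)}}{|\mathbb S|\,|x-y|^{d-1}},
\]
with $|\mathbb S|$ the area of the sphere. The exact scalar flux solves $(I-S)\phi=f$.

Outside $\Omega$ we set $\sigma=1$ and extend all fluxes by zero. Then
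$\int_{\R^d}k(x,y)\sigma(y)\dd y=1$. A \emph{flight} is an ordered pair $(x,y)$ of points in
$\R^d$, and flights carry the symmetric measure
\begin{equation}\label{eq:m}
\mathrm d\m=\sigma(x)\sigma(y)k(x,y)\dd x\dd y
=\sigma(x)\sigma(y)e^{-\tau(x,y)}\dd x\dd y\dd\ell .
\end{equation}
In the last expression $\ell=\{x_0+ts:t\in\R\}$, $x_0\in s^\perp$, is an oriented line,
$\mathrm d\ell=\mathrm ds\dd x_0$, and $x<y$ range over $\ell$. For $v\ge0$ and a union
$\Gamma$ of cell faces,
\begin{equation}\label{eq:lines}
\int\Big(\int_\ell v\Big)\dd\ell=\int_{\R^d}v,\qquad
\int\sum_{z\in\ell\cap\Gamma}v(z)\dd\ell\le\int_\Gamma v .
\end{equation}
For a fixed $z\in\ell$, the measure $\sigma(x)\sigma(y)e^{-\tau(x,y)}\dd x\dd y$ on
$\{x<z<y\}$ makes $\tau(x,z)$ and $\tau(z,y)$ independent standard exponential variables. In
particular
\begin{equation}\label{eq:cross}
\iint_{x<z<y}\sigma(x)\sigma(y)e^{-\tau}\dd x\dd y=1,\qquad
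\iint_{x<z<y}(1+\tau)\,\sigma(x)\sigma(y)e^{-\tau}\dd x\dd y=3 .
\end{equation}
The transport energy is
\begin{equation}\label{eq:E}
\E(\phi)=\|\phi\|_\sigma^2-\int\phi(x)\phi(y)\dd\m=\frac12\int|\phi(x)-\phi(y)|^2\dd\m .
\end{equation}
It equals $(\sigma(I-S)\phi,\phi)$ if $\sigma_s=\sigma$. Since $\frac12e^{-|t|}$ is the Green
function of $1-\partial_t^2$, using optical depth as a coordinate on each line gives the
even-parity form
\begin{equation}\label{eq:ep}
\E(\phi)=\int\min_u\int_\ell\Big(\sigma|u-\phi|^2+\sigma^{-1}|s\cdot\nabla u|^2\Big)\dd\ell ,
\end{equation}
where $u$ is constant across voids. Taking $u=0$ in \eqref{eq:ep}, and keeping in \eqref{eq:E}
only the flights with one end outside $\Omega$, we obtain
\begin{equation}\label{eq:Ebounds}
e^{-\sqrt dN\Theta}\|\phi\|_\sigma^2\le\E(\phi)\le\|\phi\|_\sigma^2 .
\end{equation}

\paragraph{The low-order problem}
A cell is \emph{thick} if $\sigma_K>1$ and \emph{thin} otherwise, so that exterior cells are
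thin. A face between a thick and a thin cell is \emph{exposed}. Each exposed face is divided
into congruent \emph{patches} $P$ of side $\eps$. Here $\eps\le\frac12$ is a power of two of
order $1/L_N$, which is fixed in \eqref{eq:eps}.

The correction space $W$ consists of the functions on $\{\sigma>0\}$ that belong to $H^1(K)$ on
each thick cell, are constant on each thin cell, and vanish outside $\Omega$. On exposed faces
we always use the trace from the thick side. With $[\chi]$ the jump across a face, let
\begin{equation}\label{eq:aloc}
\al(\chi)=\sum_{K\text{ thick}}\sigma_K^{-1}\|\nabla\chi\|_K^2
+\sum_{\Gamma\text{ between thick cells}}\|[\chi]\|_\Gamma^2
+\sum_P\|\chi-\chi_P\|_P^2 .
\end{equation}

The \emph{nodes} are the patches and the thin cells $K\subset\Omega$ with $\sigma_K>0$. Their
number is $M\lesssim nL_N^{d-1}$, and $M\le n$ if no cell is thick. The exterior counts as one
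further node, labelled $0$. The value $\chi_i$ is the mean of $\chi$ over the node $i$, and
$\chi_0=0$.

A flight $(x,y)$ is \emph{open} if $[x,y]$ meets a thin cell. For an open flight let $x^*$ be
the first point of $[x,y]$ in the closure of a thin cell. If $x$ lies in a thin cell, then
$x^*=x$, and $i(x,y)$ is the node that contains $x$. Otherwise $i(x,y)$ is the patch that
contains $x^*$. Up to a null set this is unambiguous. We set $j(x,y)=i(y,x)$ and
\begin{equation}\label{eq:L}
w_{ij}=\m\{i(x,y)=i,\ j(x,y)=j\},\qquad
\LL(\chi)=\sum_{\{i,j\},\ i\ne j}w_{ij}(\chi_i-\chi_j)^2,\qquad a=\al+\LL .
\end{equation}
The weights are symmetric. Let $\nu_K=\sigma_K$ for a thin cell, and let
$\nu_P=|P|\int\max\{s_d,0\}\dd s\le|P|$ for a patch. By \eqref{eq:cross}, $\nu_P$ is the measure
of all flights that cross $P$ towards its thin side. Hence
\begin{equation}\label{eq:deg}
\textstyle\sum_jw_{ij}\le\nu_i\qquad(i\neq0).
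\end{equation}
The form $\LL$ is dense in general. A \emph{link form} $\widetilde\LL$ is a sum as in
\eqref{eq:L} with any nonnegative weights, and its \emph{links} are the pairs with positive
weight. We call it \emph{admissible} if
\begin{equation}\label{eq:adm}
\tfrac12\,a(\chi)\le\al(\chi)+\widetilde\LL(\chi)\le6\,a(\chi)\qquad\text{for all }\chi\in W .
\end{equation}

\begin{algorithm}\label{alg}
Fix $\gamma>0$ and an admissible link form, and let $b=\gamma(\al+\widetilde\LL)$. Given
$\phi^{(l)}$, compute $\phi^{(l+1/2)}=S\phi^{(l)}+f$, find $F\in W$ such that
\begin{equation}\label{eq:corr}
b(F,\chi)+(\sigma_aF,\chi)=\big(\sigma_s(\phi^{(l+1/2)}-\phi^{(l)}),\chi\big)
\qquad\text{for all }\chi\in W,
\end{equation}
and set $\phi^{(l+1)}=\phi^{(l+1/2)}+F$.
\end{algorithm}

Voids carry no unknowns. Lemma~\ref{lem:cmp} and \eqref{eq:Ebounds} show that $b$ is coercive
on $W$, so that \eqref{eq:corr} is well posed.

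\paragraph{Discretization}
Suppose that $\sigma_s$ is constant on cells as well, and let $V_h$ be the space of cellwise
polynomials of degree at most $p$. The discrete iteration replaces $S$ and $f$ by their
projections onto $V_h$, orthogonal in $L^2(\sigma_s\mathrm dx)$, and $W$ by $W_h=W\cap V_h$.
Integration along characteristics remains exact.

\section{Analysis of the iteration}\label{sec:it}

Let $D\eta\in W$ solve \eqref{eq:corr} with right-hand side $(\sigma_s\eta,\chi)$. The error is
then propagated by $G=I-(I+D)(I-S)$, which acts on $L^2(\sigma_s\mathrm dx)$. We write $G_h$ for
its discrete counterpart. The energy to be compared with $\E$ is
\begin{equation}\label{eq:B}
\B(\phi)=\min_{\chi\in W}\big(\|\phi-\chi\|_\sigma^2+b(\chi)\big).
\end{equation}
The next lemma is the min--max principle of \cite[Section~3]{Sch}, in a form that eliminates
absorption. It holds for every correction space $W$ with a symmetric coercive form $b$.

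\begin{lemma}\label{lem:ray}
Let $c=\sigma_s/\sigma$ and $r(\phi)=(\sigma c(1-c)\phi,\phi)$. The operator $(I+D)(I-S)$ is
self-adjoint for the product $(\sigma_s(I+D)^{-1}\cdot,\cdot)$, and its Rayleigh quotient is
\[
\frac{r(\phi)+\E(c\phi)}{r(\phi)+\B(c\phi)} .
\]
In particular, if $\lambda\B\le\E\le\lambda'\B$ with $\lambda\le1\le\lambda'$, then its spectrum
lies in $[\lambda,\lambda']$. The same holds in the discrete case, with $\phi\in V_h$ and with
$W_h$ in \eqref{eq:B}.
\end{lemma}

\begin{proof}
Both $S$ and $D$ are self-adjoint for $(\sigma_s\cdot,\cdot)$, and $D\ge0$. This gives the first
assertion, with Rayleigh quotient
$(\sigma_s(I-S)\phi,\phi)/(\sigma_s(I+D)^{-1}\phi,\phi)$. By \eqref{eq:E} the numerator is
$r(\phi)+\E(c\phi)$. The functional
\[
\chi\mapsto\|\phi-\chi\|^2_{\sigma_s}+\|\chi\|^2_{\sigma_a}+b(\chi)
\]
is minimal at $\chi=D(\phi-\chi)$. Its value there is
$(\sigma_s(\phi-\chi),\phi)=(\sigma_s(I+D)^{-1}\phi,\phi)$. Since pointwise
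$\sigma_s(\phi-\chi)^2+\sigma_a\chi^2=\sigma c(1-c)\phi^2+\sigma(c\phi-\chi)^2$, this minimum is
$r(\phi)+\B(c\phi)$. In the discrete case $c\phi\in V_h$, and the same computation applies.
\end{proof}

From now on only $\sigma$ matters. We first compare $\E$ and $a$ on the correction space.

\begin{lemma}\label{lem:cmp}
There is $C_1=C_1(d)$ such that, for all $\chi\in W$,
\[
\E(\chi)\le C_1\,a(\chi),\qquad \LL(\chi)\le C_1\big(\E(\chi)+\al(\chi)\big).
\]
If $\chi$ vanishes on the thin cells, then
\begin{equation}\label{eq:thick}
a(\chi)\lesssim\sum_{K\text{ thick}}
\big(\sigma_K^{-1}\|\nabla\chi\|_K^2+\|\chi\|_{\partial K}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For a flight that is not open put $x^*=y$. If $x$ lies in a thick cell, then $[x,x^*]$ runs
through thick cells only. Its length is therefore at most $\tau=\tau(x,y)$, and it crosses at
most $d(1+\tau)$ faces. By the Cauchy--Schwarz inequality,
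\[
|\chi(x)-\chi(x^*)|^2\le\big(\tau+d(1+\tau)\big)
\Big(\int_{[x,x^*]}\sigma^{-1}|\nabla\chi|^2+\sum_{\text{faces crossed}}|[\chi]|^2\Big).
\]
We integrate over the flights on a line by \eqref{eq:cross}, and then over lines by
\eqref{eq:lines}. This gives $\int|\chi(x)-\chi(x^*)|^2\dd\m\lesssim\al(\chi)$. The same two
formulas give
\[
\int_{\text{open}}|\chi(x^*)-\chi_{i(x,y)}|^2\dd\m\le\sum_P\|\chi-\chi_P\|_P^2 .
\]
Together with the symmetry of $\m$, this shows that $\chi(x)-\chi(y)$ differs from
$1_{\text{open}}\,(\chi_{i(x,y)}-\chi_{j(x,y)})$ by $O(\al(\chi)^{1/2})$ in $L^2(\m)$. The
squared norms of these two functions are $2\E(\chi)$ and $2\LL(\chi)$, which proves the first
two bounds. Finally $\LL(\chi)\le2\sum_{i\ne0}\nu_i\chi_i^2$ by \eqref{eq:deg}, and
$\nu_P\chi_P^2\le\|\chi\|_P^2$. This gives \eqref{eq:thick}.
\end{proof}

\section{The main result}\label{sec:main}

It remains to approximate a given $\phi$ by a function $\chi\in W$ with
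$\al(\chi)\lesssim\E(\phi)$. The difficult term in \eqref{eq:aloc} is the last one. Two points
of a flat wall that faces a void exchange no particles directly. They communicate only through
distant material, which may be partly hidden from either of them. We show that nearby points
nevertheless see largely the same material.

\subsection{A visibility estimate}

Let $\Gamma$ be an exposed face. We choose coordinates in which $\Gamma=(0,1)^{d-1}\times\{0\}$
and the adjacent thin cell is $(0,1)^d$. Let $\Sigma=[\frac18,\frac14]^{d-1}$, and fix a smooth
function $\zeta\not\equiv0$ supported in $\Sigma$ with $0\le\zeta\le1$. We identify
$z\in[0,\frac12]^{d-1}$ with the point $(z,0)$, and we write $y=(z+t\omega,t)$ for points above
$\Gamma$. With $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$ we have
\[
\tau(z,y)=\langle\omega\rangle\,\theta,\qquad
\theta=\theta(\omega,t)=\int_0^t\sigma(z+r\omega,r)\dd r .
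\]
Define
\[
\pi_z(y)=\zeta(\omega)\langle\omega\rangle\,\sigma(y)e^{-\tau(z,y)}\,t^{1-d}\,1_{\{t\ge1\}},
\quad\text{so that}\quad
\pi_z(y)\dd y=\zeta(\omega)(-\partial_te^{-\tau})\,1_{\{t\ge1\}}\dd t\dd\omega .
\]
This is the density of first collisions at depth $t\ge1$ for a cone of rays issuing from $z$.

\begin{lemma}\label{lem:vis}
There are $c_0,C_0>0$, depending only on $d$, such that for all $z,z'\in[0,\frac12]^{d-1}$,
\[
\int\pi_z\ge c_0,\qquad \int|\pi_z-\pi_{z'}|\le C_0L_N|z-z'| .
\]
\end{lemma}

\begin{proof}
For $\omega\in\Sigma$ and $0<t<1$ the ray stays in the adjacent thin cell. It therefore reaches
$t=1$ with $\tau\le2$, and $\int\pi_z\ge e^{-2}\int\zeta$.

\emph{Differentiation in $z$.} Call a face vertical if it lies in a plane $x_j\in\Z$ with $j<d$.
Let $r$ run over the depths at which the ray crosses a vertical face, and let $J(r)$ be the
modulus of the jump of $\sigma$ there. All these depths are at least $1$. If $y$ is fixed and
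$z_j$ varies, then a crossing of a plane $x_j\in\Z$ changes its depth at the rate
$(1-r/t)/\omega_j\le8(1-r/t)$. Moreover $|\nabla_z\omega|\lesssim1/t\le1$. Hence $\pi_z(y)$ is
Lipschitz in $z$, and almost everywhere
\[
|\nabla_z\pi_z(y)|\dd y\lesssim1_\Sigma(\omega)
\Big(1+\tau+\sum_{r<t}(1-r/t)J(r)\Big)(-\partial_te^{-\tau})\dd t\dd\omega .
\]
The term $1+\tau$ has a bounded integral. Integration by parts gives
\[
\int_r^\infty(1-r/t)(-\partial_te^{-\tau})\dd t=\int_r^\infty rt^{-2}e^{-\tau}\dd t .
\]
Since $\tau\ge\theta$, we arrive at
\begin{equation}\label{eq:I}
\int|\nabla_z\pi_z|\lesssim1+\int_1^\infty\frac{I(t)}{t^2}\dd t,\qquad
I(t)=\int_\Sigma e^{-\theta(\omega,t)}\sum_{r<t}rJ(r)\dd\omega .
\end{equation}

\emph{The bound $I(t)\lesssim t$.} Divide $\Sigma$ into cubes $B$ of side
$\delta=1/(8\lceil t\rceil)$, and fix $B$ and $j<d$. Consider the rays with $\omega\in B$, up to
depth $t$, within one horizontal layer of cells. Their $j$th coordinate ranges over an interval
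of length at most $\frac14+t\delta<1$. Each cell $K$ thus has at most one face normal to the
$j$th axis that these rays can meet. It follows that
\[
\ell_K(\omega)=|\{r\in(0,t):(z+r\omega,r)\in K\}|
\]
is either nondecreasing or nonincreasing in $\omega_j$ throughout $B$. If the ray crosses that
face at depth $r<t$, then $|\partial_{\omega_j}\ell_K|=r/\omega_j\ge r$.

Split $\theta=\sum_K\sigma_K\ell_K$ as $\theta^++\theta^-$, where $\theta^+$ collects the
nondecreasing terms and $\theta^-$ the others. Since $J\le\sigma_K+\sigma_{K'}$ at a face
between $K$ and $K'$, the faces normal to the $j$th axis contribute at most
$|\partial_{\omega_j}\theta^+|+|\partial_{\omega_j}\theta^-|$ to $\sum rJ(r)$. As
$e^{-\theta}\le e^{-\theta^\pm}$, their contribution to the integral over $B$ is at most
\[
\int_B|\partial_{\omega_j}e^{-\theta^+}|+|\partial_{\omega_j}e^{-\theta^-}|\dd\omega
\le2\delta^{d-2}.
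\]
Here we used that $e^{-\theta^\pm}$ is monotone in $\omega_j$ with values in $[0,1]$. Summing
over $j$ and over the $O(\delta^{1-d})$ cubes gives $I(t)\lesssim t$.

Beyond depth $N$ the ray has left $\Omega$ and meets no further jumps, so that $I(t)\le I(N)$
for $t\ge N$. Thus \eqref{eq:I} is $O(L_N)$, and the second assertion follows.
\end{proof}

We now let $\eps$ be the largest power of two with
\begin{equation}\label{eq:eps}
\eps\le\min\{\tfrac12,\ c_0/(2C_0L_N)\}.
\end{equation}
After reflections, any given patch $P$ lies in $[0,\frac12]^{d-1}$. For $z,z'\in P$,
Lemma~\ref{lem:vis} then yields
\begin{equation}\label{eq:overlap}
\int\min\{\pi_z,\pi_{z'}\}=\frac12\int\big(\pi_z+\pi_{z'}-|\pi_z-\pi_{z'}|\big)\ge\frac{c_0}2 .
\end{equation}

\subsection{A stable interpolant}

\begin{lemma}\label{lem:int}
For every $\phi\in L^2(\sigma\mathrm dx)$ there is $\chi\in W$ with
$\|\phi-\chi\|_\sigma^2+\al(\chi)\lesssim\E(\phi)$.
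\end{lemma}

\begin{proof}
Write $e(U,V)=\int_{U\times V}|\phi(x)-\phi(y)|^2\dd\m$ and $e(U)=e(U,\R^d)$. Since
$\sum_Ke(K)\le2\E(\phi)$, it suffices to bound each term by $e(K)$ for the cells $K$ involved.

\emph{Thin cells.} We set $\chi=\phi_K$ on $K$. On an oriented line let $I=\ell\cap K$, and let
$\mathbb E$ be the expectation over the first collision $y$ of a particle that leaves $K$ along
$\ell$. Because $\sigma_K\le1$, the line contributes at least
\[
e^{-\sqrt d}\,\sigma_K\int_I\mathbb E|\phi(x)-\phi(y)|^2\dd x
\ \ge\ \frac{e^{-\sqrt d}\,\sigma_K}{4\sqrt d}\iint_{I\times I}|\phi(x)-\phi(x')|^2\dd x\dd x'
\]
to $e(K)$. Integration over lines gives
\[
e(K)\gtrsim\sigma_K\iint_{K\times K}\frac{|\phi(x)-\phi(x')|^2}{|x-x'|^{d-1}}\dd x\dd x'
\gtrsim\sigma_K\|\phi-\phi_K\|_K^2 .
\]

\emph{Thick cells.} Divide $K$ into subcubes $T$ whose side $h$ is the power of two with
$\frac12<\sigma_Kh\le1$. If $T,T'\subset K$ are equal or touch, then $\m$ has density
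$\gtrsim h^{-d-1}$ on $T\times T'$. Hence
\begin{equation}\label{eq:sub}
h^{-1}\|\phi-\phi_T\|_T^2\lesssim e(T,T),\qquad h^{d-1}|\phi_T-\phi_{T'}|^2\lesssim e(T,T').
\end{equation}
Let $\hat\phi=\phi_T$ on $T$. Let $\chi|_K$ be the continuous piecewise multilinear function
whose value at a vertex is the average of $\phi_T$ over the adjacent subcubes of $K$. On $T$ we
have $|\chi-\phi_T|+h|\nabla\chi|\lesssim\max_{T'}|\phi_T-\phi_{T'}|$, where $T'\subset K$ runs
over the neighbours of $T$. By \eqref{eq:sub},
\begin{equation}\label{eq:bulk}
\sigma_K\|\phi-\chi\|_K^2+\sigma_K^{-1}\|\nabla\chi\|_K^2+\|\chi-\hat\phi\|_{\partial K}^2
\lesssim e(K).
\end{equation}
In the two face terms of \eqref{eq:aloc} we may therefore replace $\chi$ by $\hat\phi$.

\emph{Faces between thick cells.} Let $\Gamma$ separate $K$ and $K'$, with subcube sides
$h\ge h'$. Consider $T\subset K$ and $T'\subset K'$ such that the face of $T'$ on $\Gamma$ is
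contained in that of $T$. Let $T^+$ be the half of $T$ farther from $\Gamma$. A segment from
$T^+$ to $T'$ stays in the closure of $K\cup K'$, has length $O(h)$, and has a normal component
of at least $h/2$. Its part in $K'$ thus has length $O(h')$, and $\tau\lesssim1$. So $\m$ has
density $\gtrsim h^{-d}/h'$ on $T^+\times T'$, whence
\[
(h')^{d-1}|\phi_{T^+}-\phi_{T'}|^2\lesssim e(T,T').
\]
Moreover $h^{d-1}|\phi_{T^+}-\phi_T|^2\lesssim e(T,T)$ by \eqref{eq:sub}. Summing over $T'$ and
then over $T$ gives $\|[\hat\phi]\|_\Gamma^2\lesssim e(K)$.

\emph{Patches.} Let $P\subset\partial K$ be a patch, in the coordinates of \eqref{eq:overlap}.
If $h\ge\eps$, then $\hat\phi$ is constant on $P$ and there is nothing to prove. Otherwise $P$
is a union of faces $\Gamma_T$ of subcubes $T\subset K$. Let $\Gamma_T^\circ$ be concentric with
$\Gamma_T$ and of half its side, and let $P^\circ$ be the union of these sets. Put
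\[
V(z)=\int|\hat\phi(z)-\phi(y)|^2\pi_z(y)\dd y .
\]
By \eqref{eq:overlap}, $|\hat\phi(z)-\hat\phi(z')|^2\lesssim V(z)+V(z')$ for $z,z'\in P$. Since
$\hat\phi$ is constant on each $\Gamma_T$,
\begin{equation}\label{eq:patch}
\|\hat\phi-\hat\phi_P\|_P^2=2^{d-1}\|\hat\phi-\hat\phi_{P^\circ}\|_{P^\circ}^2
\lesssim\int_{P^\circ}V .
\end{equation}
For $z\in\Gamma_T^\circ$, $\omega\in\Sigma$ and $0<r<h$, the point $x=(z-r\omega,-r)$ lies in
$T$, and $\sigma(x)e^{-\tau(x,z)}\gtrsim1/h$. On the corresponding flights $(x,y)$, formula
\eqref{eq:m} therefore gives $\mathrm d\m\gtrsim h^{-1}\dd r\dd z\,\pi_z(y)\dd y$. We insert
\[
|\hat\phi(z)-\phi(y)|^2\le\frac2h\int_0^h
\big(|\phi_T-\phi(x)|^2+|\phi(x)-\phi(y)|^2\big)\dd r
\]
into $V$. For fixed $\omega$ the map $(z,r)\mapsto x$ preserves volume, so that
\[
\int_{\Gamma_T^\circ}V\lesssim h^{-1}\|\phi-\phi_T\|_T^2+e(T)\lesssim e(T).
\]
Each $T$ has at most $d$ faces on $\partial K$. By \eqref{eq:patch} and \eqref{eq:bulk}, the
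patches of $K$ thus contribute $O(e(K))$ to $\al(\chi)$.
\end{proof}

\begin{theorem}\label{thm:main}
There are $\gamma>0$ and $\lambda_0\in(0,1)$, depending only on $d$, with the following
property. For every $N$, every medium satisfying \textup{(A1)} and every admissible link form,
the spectrum of $(I+D)(I-S)$ lies in $[\lambda_0,\frac32]$. Consequently Algorithm~\ref{alg}
converges with
\[
\rho(G)\le\rho_0=\max\{\tfrac12,1-\lambda_0\}<1 .
\]
The same holds for $G_h$, with $\lambda_0$ depending only on $d$ and $p$.
\end{theorem}

\begin{proof}
Let $\gamma=4C_1$. By \eqref{eq:adm} and Lemma~\ref{lem:cmp}, $b\ge2\E$ on $W$. For every
$\chi\in W$, \eqref{eq:Ebounds} then gives
\[
\E(\phi)\le\tfrac32\E(\phi-\chi)+3\E(\chi)\le\tfrac32\big(\|\phi-\chi\|_\sigma^2+b(\chi)\big).
\]
Thus $\E\le\frac32\B$, also in the discrete case.

For the reverse bound take $\chi$ from Lemma~\ref{lem:int}. Then
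$\E(\chi)\le2\E(\phi)+2\|\phi-\chi\|_\sigma^2\lesssim\E(\phi)$. By \eqref{eq:adm} and
Lemma~\ref{lem:cmp},
\[
b(\chi)\lesssim a(\chi)\lesssim\al(\chi)+\E(\chi)\lesssim\E(\phi).
\]
Hence $\B\lesssim\E$, and Lemma~\ref{lem:ray} proves the continuous statement.

If $\phi\in V_h$, let $\chi_h\in W_h$ be equal to $\phi$ on the thick cells and to $\chi$ on the
thin cells. Then $\|\phi-\chi_h\|_\sigma\le\|\phi-\chi\|_\sigma$. For $\sigma_K>1$ the trace
inequality gives
$\|v\|_{\partial K}^2\lesssim\sigma_K\|v\|_K^2+\sigma_K^{-1}\|\nabla v\|_K^2$. By
\eqref{eq:thick},
\[
a(\chi_h-\chi)\lesssim\sum_{K\text{ thick}}\Big(\sigma_K\|\phi-\chi\|_K^2
+\sigma_K^{-1}\|\nabla\chi\|_K^2+\sigma_K^{-1}\|\nabla\phi\|_K^2\Big).
\]
The inverse and Poincar\'e inequalities give
$\|\nabla\phi\|_K\le C_p(\|\phi-\chi\|_K+\|\nabla\chi\|_K)$. Therefore
$b(\chi_h)\le C_p'\,\E(\phi)$, and Lemma~\ref{lem:ray} applies again.
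\end{proof}

\begin{remark}
Since $G$ is self-adjoint, $\rho(G)$ is also its norm for the product of Lemma~\ref{lem:ray}.
Changing $\gamma$ by a factor changes $\B$ by at most that factor. For conjugate gradients one
may therefore take $\gamma=1$ and still obtain a condition number that depends only on $d$.
\end{remark}

\begin{remark}
The cross section may vary within cells. Suppose that $\bar\sigma/\eta\le\sigma\le\eta\bar\sigma$
for a cellwise constant $\bar\sigma$, and build $W$ and $b$ from $\bar\sigma$. By \eqref{eq:ep}
and \eqref{eq:B}, replacing $\bar\sigma$ by $\sigma$ changes each of $\E$ and $\B$ by at most
the factor $\eta$. The spectrum then lies in $[\lambda_0\eta^{-2},\frac32\eta^2]$.
\end{remark}

\section{Sparse link forms}\label{sec:links}

Random sampling of edges fails for a general weighted graph, because it can miss a light edge
that is the only connection between two large parts. We show that graphs of flights have no
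such bottlenecks. The reason is that a line which carries a collision in a bounded set $U$ also
carries a flight that leaves $U$.

\subsection{An isoperimetric inequality}

Let $\mu=\min\{\sigma,1\}$, let $\mu_K$ be its value on $K$, and let $\mu(U)=\int_U\mu$. We put
$\Lambda=1$ if $d=3$ and $\Lambda=L_N$ if $d=2$.

\begin{lemma}\label{lem:iso}
For every union $U$ of cells in $\Omega$,
\[
\E(1_U)=\m(U\times U^c)\gtrsim\frac{\mu(U)}{1+\mu(U)^{1/d}} .
\]
\end{lemma}

\begin{proof}
Let $\tau_U$ be the optical length computed with $\sigma1_U$ in place of $\sigma$. On an
oriented line, $\tau\ge\tau_U$ implies
\[
\int_{y>x,\ y\in U}\sigma(y)e^{-\tau(x,y)}\dd y\le1-e^{-\tau_U(x,\infty)} .
\]
The line therefore contributes to $\m(U\times U^c)$ at least
\[
\int_{\ell\cap U}\sigma(x)e^{-\tau_U(x,\infty)}\dd x=1-e^{-\tau_U(-\infty,\infty)}
\ge\frac{\alpha(\ell)}{1+\alpha(\ell)},\qquad \alpha(\ell)=\int_{\ell\cap U}\mu .
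\]
Let $\ell_{x,s}$ be the line through $x$ with direction $s$. By \eqref{eq:lines} and Jensen's
inequality,
\[
\int\frac{\alpha}{1+\alpha}\dd\ell
=\int_U\mu(x)\int\frac{\mathrm ds}{1+\alpha(\ell_{x,s})}\dd x
\ge\int_U\frac{\mu(x)\dd x}{1+\int\alpha(\ell_{x,s})\dd s}.
\]
Finally $\int\alpha(\ell_{x,s})\dd s\lesssim\int_U\mu(y)|x-y|^{1-d}\dd y$. Since $\mu\le1$,
splitting this integral at $|x-y|=\mu(U)^{1/d}$ bounds it by a multiple of $\mu(U)^{1/d}$.
\end{proof}

\begin{lemma}\label{lem:res}
If $u$ is cellwise constant and vanishes outside $\Omega$, then
$\mu_Ku_K^2\lesssim\Lambda\,\E(u)$ for every cell $K$. Moreover,
\begin{equation}\label{eq:node}
\nu_i\chi_i^2\lesssim\Theta\Lambda\,a(\chi)\qquad\text{for all $\chi\in W$ and all nodes $i\ne0$.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\m(K\times K^c)\le\sigma_K$, and $\m(K\times K^c)\le|\partial K|$ by \eqref{eq:lines}
and \eqref{eq:cross}. Thus $\m(K\times K^c)\lesssim\mu_K$. Let $v\ge0$ be cellwise constant and
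supported in $U\subset\Omega$. Lemma~\ref{lem:iso} and the Cauchy--Schwarz inequality give
\[
\frac{\|v\|_\mu^2}{1+\mu(U)^{1/d}}\lesssim\int_0^\infty\E(1_{\{v^2>t\}})\dd t
=\frac12\int|v(x)^2-v(y)^2|\dd\m\lesssim\E(v)^{1/2}\|v\|_\mu ,
\]
because only flights between different cells contribute. Hence
\begin{equation}\label{eq:fk}
\|v\|_\mu^2\lesssim\big(1+\mu(U)^{2/d}\big)\,\E(v).
\end{equation}

We may assume $\mu_K>0$ and, since $\E(|u|)\le\E(u)$, also $u\ge0$. For $l\ge0$ let
\[
b_l=2^{l-1}\mu_K,\qquad t_l=\min\{t\ge0:\mu(\{u>t\})\le b_l\}.
\]
Then $t_0\ge u_K$, and $t_l=0$ as soon as $b_l\ge n$. The truncation
$v_l=\min\{(u-t_{l+1})_+,\,t_l-t_{l+1}\}$ is supported in a set of mass at most $2b_l$. If
$t_l>0$, it equals $t_l-t_{l+1}$ on $\{u\ge t_l\}$, and this set has mass larger than $b_l$. By
\eqref{eq:fk},
\[
(t_l-t_{l+1})^2\lesssim\big(b_l^{-1}+b_l^{2/d-1}\big)\,\E(v_l).
\]
For any two points, the differences of the $v_l$ have a common sign, and the modulus of their
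sum is at most that of the difference of $u$. So $\sum_l\E(v_l)\le\E(u)$, and
\[
u_K^2\le\Big(\sum_l(t_l-t_{l+1})\Big)^2
\lesssim\E(u)\sum_{l:\ b_l<n}\big(b_l^{-1}+b_l^{2/d-1}\big).
\]
For $d=3$ the last sum is $O(1/\mu_K)$. For $d=2$ it is $O(1/\mu_K+\log(2n/\mu_K))$, which is
$O(L_N/\mu_K)$. This proves the first claim.

For $\chi\in W$ let $u$ be the function of its cell means. Then $\chi-u$ vanishes on the thin
cells. By \eqref{eq:thick} and the trace and Poincar\'e inequalities,
\[
a(\chi-u)+\sum_{K\text{ thick}}\|\chi-u\|_{\partial K}^2
\lesssim\sum_{K\text{ thick}}\|\nabla\chi\|_K^2\le\Theta\,a(\chi).
\]
Lemma~\ref{lem:cmp} now gives $\E(u)\lesssim a(u)\lesssim\Theta a(\chi)$. For a thin cell,
$\nu_K\chi_K^2=\mu_Ku_K^2$. For a patch $P$ of a thick cell $K$,
$\nu_P\chi_P^2\le2\mu_Ku_K^2+2\|\chi-u\|_P^2$. In both cases \eqref{eq:node} follows from the
first claim.
\end{proof}

\subsection{Sampling the links}

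A \emph{trial} at a node $i\ne0$ draws one flight. To move a particle means to follow its ray
over an independent standard exponential optical distance.
\begin{itemize}
\item If $i$ is a thin cell, choose $x$ uniformly in the cell and $s$ uniformly in $\mathbb S$.
Move from $x$ in the direction $s$ to a point $y$.
\item If $i$ is a patch, choose $z$ uniformly in the patch, and choose $s$ pointing to the thin
side with density proportional to its normal component. Move from $z$ in the directions $-s$
and $s$ to points $x$ and $y$. Discard the trial if $[x,z]$ meets a thin cell.
\end{itemize}
A trial that is not discarded returns the node $j(x,y)$. By \eqref{eq:m} and the definition of
$\nu_i$, it returns $j$ with probability $w_{ij}/\nu_i$. We perform $m$ independent trials at
every node $i\ne0$. Each trial that returns some $j\ne i$ adds the term
\begin{equation}\label{eq:term}
\frac1m\Big(\frac1{\nu_i}+\frac1{\nu_j}\Big)^{-1}(\chi_i-\chi_j)^2,\qquad \frac1{\nu_0}:=0,
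\end{equation}
to a link form $\LL_m$, which is initially zero.

We use two known results.
\begin{itemize}
\item \cite[Thm.~1.1]{BSS}, with degree parameter $9$: a graph Laplacian $L$ on $M+1$ vertices
has a reweighted subgraph with at most $9M$ edges whose Laplacian $L'$ satisfies
$L\le L'\le4L$. It can be computed in deterministic polynomial time.
\item \cite[Thm.~1.1]{Tr}, with deviation $\frac12$: if $X_l$ are finitely many independent
random symmetric $M\times M$ matrices with $0\le X_l\le RI$ and $\sum_l\mathbb EX_l=I$, then
$\frac12I\le\sum_lX_l\le\frac32I$ with probability at least $1-2Me^{-1/(10R)}$.
\end{itemize}

\begin{theorem}\label{thm:links}
Assume \textup{(A1)}.
\begin{enumerate}
\item[(i)] There is an admissible link form with at most $9M=O(nL_N^{d-1})$ links.
\item[(ii)] There is $C_2=C_2(d)$ such that, if $0<\delta<1$ and
$m\ge C_2\Theta\Lambda\log(2M/\delta)$, then $\LL_m$ is admissible with probability at least
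$1-\delta$. On the same event it can be reduced to an admissible form with at most $9M$ links.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the result of \cite{BSS} applied to $\LL$.

For (ii), the expected coefficient of $(\chi_i-\chi_j)^2$ in $\LL_m$ is
\[
\Big(\frac{w_{ij}}{\nu_i}+\frac{w_{ij}}{\nu_j}\Big)\Big(\frac1{\nu_i}+\frac1{\nu_j}\Big)^{-1}
=w_{ij},
\]
also if $j=0$. Hence $\mathbb E\LL_m=\LL$. The map from $\chi\in W$ to its nodal values is onto
$\R^M$, and
\[
\hat a(u)=\inf\{\al(\chi):\ \chi_i=u_i\text{ for all }i\ne0\}
\]
is a nonnegative quadratic form on $\R^M$. By \eqref{eq:node},
$\nu_iu_i^2\lesssim\Theta\Lambda\,(\hat a+\LL)(u)$. In particular $\hat a+\LL$ is positive
definite, and we use it as the inner product of $\R^M$.

The term \eqref{eq:term} is at most $\frac2m(\nu_iu_i^2+\nu_ju_j^2)$, where the second summand
is omitted if $j=0$. Its matrix is therefore bounded by $RI$ with $R\lesssim\Theta\Lambda/m$. We
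split the deterministic form $\hat a$ into equal parts that obey the same bound, and apply the
result of \cite{Tr}. If $C_2$ is large enough, then with probability at least $1-\delta$
\[
\tfrac12(\hat a+\LL)\le\hat a+\LL_m\le\tfrac32(\hat a+\LL).
\]
Since $\al(\chi)-\hat a(u)\ge0$ when $u$ is the vector of nodal values of $\chi$, it follows
that $\frac12a\le\al+\LL_m\le\frac32a$ on $W$. Applying \cite{BSS} to $\LL_m$ costs a further
factor $4$ in the upper bound, which \eqref{eq:adm} allows.
\end{proof}

\begin{remark}
If no cell is thick, then $\al=0$, $\Theta=1$ and $M\le n$. The correction is then a sparse
graph Laplacian plus a diagonal absorption term. It is assembled from $O(\log n)$ flights per
cell if $d=3$, and from $O(\log^2n)$ flights per cell if $d=2$. The domain may be arbitrarily
many mean free paths across and may contain voids of any shape on the grid.
\end{remark}

\section{A lower bound for diffusion corrections}\label{sec:nogo}

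We finally show that the links cannot be replaced by a better diffusion coefficient. Let $d=2$,
and let $\sigma=\sigma_s=1$ where $\lfloor x_2\rfloor$ is even and $\sigma=0$ elsewhere. This is
the layered configuration of \cite{Az,RAM}, with voids as the thin layers. Let $A$ be a bounded
measurable field of symmetric matrices with $A\ge a_0I$, where $0<a_0\le1$. It may depend on the
medium in any way, and no upper bound for it enters below. Let $D_A$ be the correction that
belongs to
\[
b_A(\chi)=\int_\Omega A\nabla\chi\cdot\nabla\chi+\int_{\partial\Omega}\beta\chi^2
\]
on $H^1(\Omega)$, with a bounded $\beta\ge0$ that is positive on a set of positive measure.
Alternatively one may use $H_0^1(\Omega)$.

\begin{theorem}\label{thm:nogo}
For $N\ge16$, the spectral condition number $\varkappa$ of $(I+D_A)(I-S)$ satisfies
\[
\varkappa^2\gtrsim\frac{\log N}{\log(a_0^{-1}\log N)} .
\]
In particular, for fixed $a_0$ no choice of $A$ and $\beta$ gives a spectral radius that stays
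below a constant less than one as $N\to\infty$.
\end{theorem}

\begin{proof}
Let $\B_A$ be defined by \eqref{eq:B} with the form $b_A$. The operators $S$ and $D_A$ are
compact, so that $1$ belongs to the spectrum. By Lemma~\ref{lem:ray},
\begin{equation}\label{eq:two}
\varkappa^{-1}\B_A\le\E\le\varkappa\B_A .
\end{equation}
Let $R$ be the smallest even integer above $C_3a_0^{-1}\log^2N$, where $C_3$ is a large absolute
constant. We may assume that $N$ is large, that $\varkappa\le\log N$ and that $R\le\sqrt N$,
since otherwise the assertion follows from $\varkappa\ge1$ or is immediate. Let $Q_r(z)$ be the
square $\{|x-z|_\infty<r\}$, let $z_0$ be the centre of $\Omega$, and let
$Z=R\Z^2\cap Q_{N/4+6R}(z_0)$. Then $Q_{4R}(z)\subset\Omega$ for $z\in Z$.

\emph{Bumps at scale $R$.} For $z\in Z$ let $\phi_z=\min\{1,(3-|x-z|_\infty/R)_+\}$. We claim
that $\E(\phi_z)\lesssim\log R$. The first expression in \eqref{eq:E} does not depend on how
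$\sigma$ is extended, so we may continue the layers periodically. Consider a flight with optical
length $\tau$ and $|s_2|=u$. It crosses at most $1+\tau$ void layers, each of which adds $1/u$
to its length. It crosses none unless it starts within vertical distance $\tau u$ of the edge
of its layer that lies ahead. Since $\tau$ is a standard exponential variable,
\[
\E(\phi_z)\le\int_{x\in Q_{3R}(z)}\min\Big\{1,\frac{|x-y|^2}{R^2}\Big\}\dd\m
\lesssim R^2\Big(R^{-2}+\int|s_2|\min\{1,(Rs_2)^{-2}\}\dd s\Big)\lesssim\log R .
\]
By \eqref{eq:two} there is $\chi_z$ with
\[
\|\phi_z-\chi_z\|_\sigma^2+b_A(\chi_z)\lesssim H:=\varkappa\log R\le\log^2N .
\]

\emph{Localization.} Let $v=\chi_z-\phi_z$. We have $\|\nabla v\|_\Omega^2\lesssim H/a_0$. The
Poincar\'e inequality on pairs of vertically adjacent cells, one of which scatters, gives
$\|v\|^2_{H^1(Q_{4R}(z))}\lesssim H/a_0$. By Fubini's theorem there are $r_1\in(R,2R)$ and
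$r_2\in(3R,4R)$ for which the squared $H^1$ norms of $v$ along the curves
$\partial Q_{r_1}(z)$ and $\partial Q_{r_2}(z)$ are $O(H/(a_0R))=O(1/C_3)$. If $C_3$ is large,
the one-dimensional Sobolev inequality gives $|v|\le\frac14$ on both curves. Thus
$\chi_z\ge\frac34$ on the inner curve and $\chi_z\le\frac14$ on the outer one.

Let $\eta_z$ equal $1$ inside the inner curve, $0$ outside the outer curve, and
$\min\{1,(2\chi_z-\frac12)_+\}$ in between. Then $\eta_z\in H_0^1(Q_{4R}(z))$, $0\le\eta_z\le1$,
$\eta_z=1$ on $Q_R(z)$, and $b_A(\eta_z)\lesssim H$.

\emph{A bump at scale $N$.} Let $\phi=(\frac14-|x-z_0|_\infty/N)_+$. On $Q_{N/4+5R}(z_0)$ we have
$\sum_{z\in Z}\eta_z\ge1$, and we define
\[
\chi=\sum_{z\in Z}\phi(z)\eta_z\Big/\sum_{z\in Z}\eta_z .
\]
This function vanishes near the boundary of that square, and we extend it by zero. We have
$|\chi-\phi|\le4R/N$ and $\nabla\chi=\sum_z(\phi(z)-\chi)\nabla\eta_z/\sum_z\eta_z$, where
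$|\phi(z)-\chi|\le8R/N$ on the support of $\eta_z$. These supports have bounded overlap, and
there are $O(N^2/R^2)$ of them. Hence
\begin{equation}\label{eq:up}
\B_A(\chi)\le b_A(\chi)\lesssim H .
\end{equation}

\emph{Long flights.} On the rectangle $z_0+(N/8,N/4)\times(-N/8,N/8)$ the function $\phi$ is
affine with $\partial_1\phi=-1/N$ and $\partial_2\phi=0$. For a void layer $l<x_2<l+1$, consider
the flights within this rectangle with
\[
t=y_1-x_1\in[16R,N/16],\qquad l-1/t<x_2<l,\qquad l+1<y_2<l+1+1/t .
\]
For them $\tau\le4$, $k\gtrsim1/t$ and $|\chi(x)-\chi(y)|\ge t/(2N)$. There are $\gtrsim N$ such
layers, and for each $t$ the coordinate $x_1$ ranges over an interval of length at least $N/16$.
Therefore
\[
\E(\chi)\gtrsim N^2\int_{16R}^{N/16}\frac1{t^2}\cdot\frac1t\cdot\frac{t^2}{N^2}\dd t
\gtrsim\log N .
\]
With \eqref{eq:two} and \eqref{eq:up} we get $\log N\lesssim\varkappa H=\varkappa^2\log R$, and
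$\log R\lesssim\log(a_0^{-1}\log N)$. The last assertion of the theorem holds because a spectral
radius $\rho<1$ implies $\varkappa\le(1+\rho)/(1-\rho)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The uniform convergence that DSA enjoys in slabs can be recovered for arbitrary cellwise
constant media in two and three dimensions, with a scalar correction of nearly linear size. The
price is a sparse set of nonlocal links. In the plane this price cannot be avoided by any
diffusion tensor that is bounded below.

The results have limits. The constants are not computed, and we report no numerical
experiments. The grid is uniform and Cartesian, scattering is isotropic, and the discrete
statement assumes exact characteristics, so that it does not cover upwind discrete ordinates
schemes. The rate and the final number of links do not depend on the optical thickness of the
cells, but our bound on the number of sampled flights contains the factor $\Theta$. We do not
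know whether another sampling rule removes it. Nor do we know whether some local diffusion
coefficient achieves a condition number polylogarithmic in $n$ in every medium, which
Theorem~\ref{thm:nogo} does not exclude.

\begin{thebibliography}{99}\small

\bibitem{AL} M.~L. Adams and E.~W. Larsen, \emph{Fast iterative methods for discrete-ordinates
particle transport calculations}, Prog. Nucl. Energy, 40 (2002), pp.~3--159.

\bibitem{ADSO} S.~R. Arridge, H.~Dehghani, M.~Schweiger, and E.~Okada, \emph{The finite element
model for the propagation of light in scattering media: a direct method for domains with
nonscattering regions}, Med. Phys., 27 (2000), pp.~252--264.

\bibitem{Az} Y.~Y. Azmy, \emph{Unconditionally stable and robust adjacent-cell diffusive
preconditioning of weighted-difference particle transport methods is impossible}, J. Comput.
Phys., 182 (2002), pp.~213--233.

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers},
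SIAM J. Comput., 41 (2012), pp.~1704--1721; arXiv:0808.0163.

\bibitem{BGT} C.~B\"orgers, C.~Greengard, and E.~Thomann, \emph{The diffusion limit of free
molecular flow in thin plane channels}, SIAM J. Appl. Math., 52 (1992), pp.~1057--1075.

\bibitem{BC} M.~Briane and J.~Casado-D\'iaz, \emph{Asymptotic behaviour of equicoercive diffusion
energies in dimension two}, Calc. Var. Partial Differential Equations, 29 (2007), pp.~455--479.

\bibitem{CEMP} A.~Calloo, M.~Evans, F.~Madiot, and T.~Pryer, \emph{Transport-matched penalties for
diffusion synthetic acceleration of polytopic discontinuous Galerkin discretisations},
arXiv:2608.28022, 2026.

\bibitem{HMW} H.~R. Hammer, J.~E. Morel, and Y.~Wang, \emph{Nonlinear diffusion acceleration of
the least-squares transport equation in geometries with voids}, Nucl. Sci. Eng., 193 (2019),
pp.~453--480.

\bibitem{HSMT} T.~S. Haut, B.~S. Southworth, P.~G. Maginot, and V.~Z. Tomov, \emph{DSA
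preconditioning for DG discretizations of $S_N$ transport and high-order curved meshes},
arXiv:1810.11082, 2018.

\bibitem{LM} J.~Lou and J.~E. Morel, \emph{Linear diffusion-synthetic acceleration with voids}, in
Proc. M\&C 2017, Jeju, Korea, 2017.

\bibitem{LMS} R.~Lyons, B.~J. Morris, and O.~Schramm, \emph{Ends in uniform spanning forests},
Electron. J. Probab., 13 (2008), pp.~1702--1725.

\bibitem{RAM} M.~Rosa, Y.~Y. Azmy, and J.~E. Morel, \emph{On the degradation of cell-centered
diffusive preconditioners for accelerating $S_N$ transport calculations in the periodic
horizontal interface configuration}, Nucl. Sci. Eng., 166 (2010), pp.~218--238.

\bibitem{Sch} M.~Schlottbom, \emph{Uniform convergence of diffusion synthetic acceleration for
heterogeneous slab transport}, arXiv:2609.31346, 2026.

\bibitem{SHH} B.~S. Southworth, M.~Holec, and T.~S. Haut, \emph{Diffusion synthetic acceleration
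for heterogeneous domains, compatible with voids}, arXiv:2001.09196, 2020.

\bibitem{SS} D.~A. Spielman and N.~Srivastava, \emph{Graph sparsification by effective
resistances}, SIAM J. Comput., 40 (2011), pp.~1913--1926.

\bibitem{Tr} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found.
Comput. Math., 12 (2012), pp.~389--434.

\bibitem{WR} Y.~Wang and J.~C. Ragusa, \emph{Diffusion synthetic acceleration for high-order
discontinuous finite element $S_N$ transport schemes and application to locally refined
unstructured meshes}, Nucl. Sci. Eng., 166 (2010), pp.~145--166.

\bibitem{WWM} J.~S. Warsa, T.~A. Wareing, and J.~E. Morel, \emph{Krylov iterative methods and the
degraded effectiveness of diffusion synthetic acceleration for multidimensional $S_N$
calculations in problems with material discontinuities}, Nucl. Sci. Eng., 147 (2004),
pp.~218--248.

\end{thebibliography}
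\end{document}
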